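\documentclass[12pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{example}{Example}[section]
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\Q}{\mathbf Q}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\one}{\mathbf 1}
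\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\allowdisplaybreaks

\title{Random dynamical systems and exponential synchronization for conservative SPDEs with irregular coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove two results on generalized Dean--Kawasaki equations with correlated noise on the torus. First, well-posedness with pathwise $L^1$-stability already implies the generation of a random dynamical system. The noise may have any size, its coefficient may be the square root, and the diffusion may degenerate. Second, in the absence of lower order terms, solutions of equal mass approach each other exponentially fast, uniformly in their initial data. Each mass therefore carries a unique, exponentially mixing invariant measure. The second result uses only a growth condition at infinity, whose exponent is sharp.
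\end{abstract}

\tableofcontents

\section{Introduction}

This paper concerns the dynamics of nonnegative solutions to
\begin{equation}\label{eq:spde}
\mathrm d\rho=\big(\Delta\Phi(\rho)-\nabla\cdot\nu(\rho)+R(\rho)\big)\dd t-\nabla\cdot\big(\sigma(\rho)\circ\mathrm d\xi\big)
\end{equation}
on the torus $\T^d$, $d\ge1$. The noise $\xi$ is white in time and correlated in space, and $R$ is a possibly nonlocal term of lower order. Such equations model density fluctuations of particle systems, and in that application the coefficients are irregular. Independent particles give $\sigma(\rho)=\sqrt\rho$, and zero range processes can give $\Phi'(0)=0$.

For $R=0$, Fehrman and Gess \cite{FG24} proved that \eqref{eq:spde} is well-posed for such coefficients, and that almost surely
\begin{equation}\label{eq:stab}
\|\rho^1_t-\rho^2_t\|_{L^1(\T^d)}\le e^{\Lambda t}\|\rho^1_0-\rho^2_0\|_{L^1(\T^d)}\qquad\text{for all }t\ge0,
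\end{equation}
with $\Lambda=0$. Fehrman, Gess and Gvalani \cite{FGG22} used \eqref{eq:stab} to construct a random dynamical system (RDS) and to prove mixing, in each case under substantial further hypotheses. We remove these hypotheses and show that the mixing is exponential.

The RDS of \cite[Theorem 4.17]{FGG22} requires small noise, uniform parabolicity, and coefficients $\Phi,\sigma$ with bounded first and decaying second derivatives. These conditions enter through a gradient estimate, which is used to prove continuity in the initial time. Our first result needs none of them.

\begin{theorem}[see Theorem \ref{thm:rds}]\label{thm:intro1}
Suppose that \eqref{eq:spde} has stochastic kinetic solutions and that they satisfy \eqref{eq:stab} (see Assumptions \ref{ass:noise}, \ref{ass:coeff} and \ref{ass:wp}). Then they generate a continuous RDS on the nonnegative functions in $L^1(\T^d)$.
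\end{theorem}

\begin{example}[Dean--Kawasaki equation]\label{ex:dk}
For every $\eps>0$ and every noise as in Assumption \ref{ass:noise}, the equation
\[
\mathrm d\rho=\Delta\rho\dd t-\sqrt\eps\,\nabla\cdot(\sqrt\rho\circ\mathrm d\xi)
\]
generates a continuous RDS.
\end{example}

By \eqref{eq:stab}, continuity in the initial time is needed only for smooth, strictly positive data $g$. We measure the distance from $g$ by a convex function of $\rho-g$ that is affine outside a small interval. Its It\^o formula involves the coefficients only on a compact subset of $(0,\infty)$, where they are regular.

We turn to the long-time behaviour for $R=0$. Mass is then conserved, and we write $X_M$ for the nonnegative functions of integral $M$. The mixing theorem \cite[Theorem 5.12]{FGG22} assumes a dissipation estimate, asymptotic stability of the deterministic equation, and a support property. These are verified there for $\Phi(\rho)=\rho$, $\nu=0$ and $\sigma\in C_b^{5+\delta}$. The probability that two solutions are further apart than a fixed threshold is bounded by $C\exp(-c\sqrt{\log t})$, see \cite[Lemma 5.8]{FGG22}.

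\begin{theorem}[see Theorem \ref{thm:main}]\label{thm:intro2}
Let $R=0$, and assume only the conditions for well-posedness recalled in Theorem \ref{thm:FG}. For every $M>0$ there are $C,\gamma>0$ such that, for all initial data $\rho^1_0,\rho^2_0\in X_M$,
\begin{equation}\label{eq:intro-exp}
\E\|\rho^1_t-\rho^2_t\|_{L^1(\T^d)}\le Ce^{-\gamma t}\|\rho^1_0-\rho^2_0\|_{L^1(\T^d)} .
\end{equation}
There is exactly one invariant probability measure on $X_M$, and it is exponentially mixing in the Wasserstein distance. Every solution converges almost surely, at an exponential rate, to one stationary solution.
\end{theorem}

\begin{example}[Fluctuating zero range dynamics]\label{ex:zr}
For all $m\ge1$, $v\in\R^d$ and $\eps>0$, both theorems apply to
\[
\mathrm d\rho=\big(\Delta\rho^m-\nabla\cdot(v\rho^m)\big)\dd t-\sqrt\eps\,\nabla\cdot(\rho^{m/2}\circ\mathrm d\xi).
\]
This includes Example \ref{ex:dk}. The rate is exponential also in the degenerate case $m>1$.
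\end{example}

Beyond well-posedness, the proof uses one growth condition at infinity, Assumption \ref{ass:growth}, which follows from the conditions of Theorem \ref{thm:FG}. For $\Phi(\rho)=\rho^m$ it restricts the exponent to $m>(1-2/d)_+$. This range is sharp for \eqref{eq:intro-exp}, see Appendix \ref{app:sharp}. We do not obtain useful values of $C$ and $\gamma$, which depend on the mass, the coefficients and the noise.

The proof of Theorem \ref{thm:intro2} has three main steps.
\begin{enumerate}
\item The constant $M$ is in general not a solution, but any two solutions come $L^1$-close to it together with positive probability. We show this by a change of measure that cancels the It\^o term in the entropy balance (Section \ref{sec:reach}). This takes the place of a support theorem.
\item A solution that starts $L^1$-close to $M$ lies, with high probability, between $M/2$ and $3M/2$ on a short later time interval (Section \ref{sec:twosided}).
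\item On that interval the difference of two solutions loses a fixed fraction of its $L^1$-norm in expectation, however small this norm is (Section \ref{sec:local}).
\end{enumerate}
Since the distance between solutions never increases, these losses accumulate to an exponential rate.

\subsection{Overview of the literature}

For RDS and the perfection of cocycles we refer to \cite{Arn98,AS95,KS97}. Rough path methods give an RDS for equations like \eqref{eq:spde} when $\sigma$ and $\xi$ are very smooth \cite{FG19}. Lin, Popat and Wu \cite{LPW26} recently gave a pathwise construction for kinetic equations with $C^2$ flux and spatially constant noise. Section \ref{sec:rds} follows the probabilistic plan of \cite{FGG22}: pathwise stability, then Kolmogorov's criterion in the initial time, then perfection. The new input is Proposition \ref{prop:short}.

Apart from \cite{FGG22}, the work closest to Theorem \ref{thm:intro2} is that of Popat and Wu \cite{PW25}, which builds on \cite{DGT20} and treats square root noise with Dirichlet boundary conditions. For $\Phi=\sigma^2=\rho^m$ they prove exponential mixing when $m=1$ and polynomial mixing when $m>1$. The latter becomes exponential for certain regular $\sigma$, such as $\sigma(\rho)=\rho$. Their method rests on a strictly superharmonic weight, and they point out that none exists on the torus. Because the boundary conditions differ, neither result contains the other. To our knowledge, for Example \ref{ex:dk} on the torus neither the RDS nor the uniqueness of the invariant measure was known.

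For spatially constant noise the long-time limit is a constant \cite{GS17}. Gess, Gvalani and Martini \cite{GGM26} prove unique ergodicity for McKean--Vlasov equations with strong divergence-free transport noise, where the constant is again a solution. They too proceed through reachability, regularization and local stability, using stochastic characteristics, which are not available here.

Several of our tools are adaptations of known ones. The first step is modelled on the Stroock--Varadhan support theorem \cite{SV72}, its proof by Girsanov's theorem \cite{MS94}, and the second order expansion in \cite{BQRT10}. It is carried out with perturbed test functions \cite{PSV77}. The second step is a stochastic De Giorgi iteration, see \cite{HWW17}; Moser iterations for conservative SPDEs appear in \cite{DFG20,CF23}. The third step combines the usual $H^{-1}$-monotonicity of nonlinear diffusions with Nash's interpolation \cite{Nas58} and De Giorgi's argument on intermediate level sets \cite{DG57}.

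\section{Kinetic solutions of SPDEs with conservative noise}\label{sec:sol}

This section fixes the assumptions and the notion of solution, and enlarges the class of test functions. We take $\T^d=\R^d/\mathbb Z^d$ and write $\|\cdot\|_p$ for the norm of $L^p(\T^d)$. Integrals without a domain are over $\T^d$. We set
\[
X=\{g\in L^1(\T^d):g\ge0\},\qquad X_M=\Big\{g\in X:\int g=M\Big\}.
\]
Filtrations satisfy the usual conditions. Constants $c,C>0$ may change from line to line, and may always depend on $d$, the coefficients and the noise.

\begin{assumption}\label{ass:noise}
The noise is $\xi=\sum_{k\in\N}e_kW^k$, with independent $d$-dimensional Brownian motions $W^k$ and $e_k\in C^\infty(\T^d)$. Put
\[
F_1=\sum_ke_k^2,\qquad F_2=\sum_ke_k\nabla e_k,\qquad F_3=\sum_k|\nabla e_k|^2 .
\]
The functions $F_1$ and $F_3$ are finite and continuous, and $\nabla\cdot F_2\in L^\infty(\T^d)$.
\end{assumption}

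By Dini's theorem the three series converge uniformly, so $\nabla F_1=2F_2$. The intensity of the noise is absorbed in the $e_k$, and $F_1,F_3$ need not be constant. For $\alpha=(k,j)\in\N\times\{1,\dots,d\}$ we write $e_\alpha=e_k$ and $\partial_\alpha=\partial_{x_j}$, and $W^\alpha$ is the $j$-th component of $W^k$.

\begin{assumption}\label{ass:coeff}
The coefficients have the following properties.
\begin{enumerate}
\item $\Phi,\sigma,\nu$ are continuous on $[0,\infty)$ and $\Phi(0)=0$. On $(0,\infty)$ we have $\Phi,\sigma\in C^{1,1}_{\rm loc}$, $\nu\in C^1$ and $\Phi'>0$.
\item $\limsup_{r\to0}\sigma^2(r)/r<\infty$, and $\sup_{[0,r]}h\le C(1+r+h(r))$ for $h=\sigma^2$ and for $h=|\nu|$.
\item $R\colon X\to L^1(\T^d)$ is continuous, and $\|R(g)\|_1\le C(1+\|g\|_1)$.
\end{enumerate}
\end{assumption}

Put $a(x,r)=\Phi'(r)+\frac12F_1(x)\sigma'(r)^2$. For a process $\rho$ and a test function $\psi(x,r)$ define
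\begin{align*}
I_t(\psi)&=\int\!\!\int_0^{\rho_t(x)}\psi(x,r)\dd r\dd x,\qquad
L_\alpha\psi=\sigma'e_\alpha\,\partial_\alpha\psi-\sigma\,\partial_\alpha e_\alpha\,\partial_r\psi,\\
\cA_t(\psi)&=I_t(\nu'\cdot\nabla_x\psi)-\int\big(a\nabla\rho_t+\tfrac12\sigma\sigma'F_2\big)\cdot\nabla_x\psi\\
&\quad+\frac12\int\big(\sigma\sigma'F_2\cdot\nabla\rho_t+\sigma^2F_3\big)\partial_r\psi+\int\psi\,R(\rho_t).
\end{align*}
In the last three integrals, functions of $(x,r)$ are evaluated at $(x,\rho_t(x))$.

\begin{definition}\label{def:sol}
A \emph{stochastic kinetic solution} of \eqref{eq:spde}, or simply a solution, is a continuous adapted $X$-valued process $\rho$ with $\E\|\rho_0\|_1<\infty$, together with a random nonnegative locally finite measure $q$ on $\T^d\times(0,\infty)\times[0,\infty)$. Write $q_t(h)$ for the integral of $h(x,r)$ against $q$ over times in $[0,t]$. We require that $q_t(h)$ is predictable for $h\in C_c^\infty$, and that the following hold for all $T>0$.
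\begin{enumerate}
\item Almost surely, $\int\rho_t=\int\rho_0+\int_0^t\!\int R(\rho_s)\dd s$ for all $t$.
\item $\sigma^2(\rho)$ and $\nu(\rho)$ are integrable on $\Omega\times[0,T]\times\T^d$, and $(\rho\wedge n)\vee\frac1n$ belongs to $L^2(\Omega\times[0,T];H^1(\T^d))$ for all $n\in\N$.
\item $q\ge\delta_0(r-\rho)\Phi'(r)|\nabla\rho|^2$, and $\E q_T(\one_{[n,n+1]})\to0$ as $n\to\infty$.
\item For every $\psi\in C_c^\infty(\T^d\times(0,\infty))$, almost surely for all $t$,
\begin{equation}\label{eq:kin}
I_t(\psi)=I_0(\psi)-q_t(\partial_r\psi)+\int_0^t\cA_s(\psi)\dd s+\sum_\alpha\int_0^tI_s(L_\alpha\psi)\dd W^\alpha_s .
\end{equation}
\end{enumerate}
\end{definition}

For $V\in C_c(\T^d\times(0,\infty);\R^d)$ with bounded $\nabla_x\cdot V$, the chain rule gives, for almost every $t$,
\begin{equation}\label{eq:ibp}
\int V(x,\rho_t)\cdot\nabla\rho_t=-I_t(\nabla_x\cdot V).
\end{equation}
In particular, for $\psi\in C^1_c(\T^d\times(0,\infty))$,
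\begin{equation}\label{eq:L}
I_t(L_\alpha\psi)=-\int\psi(x,\rho_t)\,\partial_\alpha\big(\sigma(\rho_t)e_\alpha\big),
\end{equation}
and likewise $I_t(\nu'\cdot\nabla_x\psi)=-\int\psi(x,\rho_t)\nabla\cdot\nu(\rho_t)$. So for $R=0$ this is \cite[Definition 3.4]{FG24}.

\begin{assumption}[Well-posedness]\label{ass:wp}
There is $\Lambda\ge0$ such that, on every stochastic basis, each bounded $g\in X$ is the initial datum of a solution, and any two solutions satisfy \eqref{eq:stab} almost surely.
\end{assumption}

The next theorem verifies this assumption. We state its growth conditions in the form given in \cite[Assumption 2.5]{FGG22}. Let
\[
\Theta_p(r)=\int_0^rs^{(p-2)/2}\sqrt{\Phi'(s)}\dd s,\qquad\Theta=\Theta_2,\qquad U_p(r)=1+r+\Theta_p(r)^2 .
\]

\begin{theorem}[{\cite[Theorems 1.1 and 4.7]{FG24}}]\label{thm:FG}
Let Assumptions \ref{ass:noise} and \ref{ass:coeff} hold with $R=0$. Suppose that for some $p\ge2$ and $m\ge1$:
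\begin{enumerate}
\item $\Phi\le C(1+r^m)$, $\sigma^2\le CU_2$ and $|\nu|+\Phi'+r^{p-2}\sigma^2\le CU_p$ on $(0,\infty)$;
\item $(\sigma')^4/\Phi'+(\sigma\sigma')^2\le C_\delta U_p$ on $(\delta,\infty)$ for every $\delta>0$;
\item either $1/\Theta_p'(r)\le Cr^\theta$ on $(0,\infty)$ for some $\theta\in[0,1/2]$, or $|r-r'|^l\le C|\Theta_p(r)-\Theta_p(r')|^2$ on $[0,\infty)^2$ for some $l\ge1$.
\end{enumerate}
Then Assumption \ref{ass:wp} holds with $\Lambda=0$.
\end{theorem}

Example \ref{ex:zr} satisfies these conditions with $p=\max(2,m-1)$ and $l=m+p-1$.

\begin{remark}
The equation in \cite{FGG22} is written in It\^o form, with constant $F_1$ and $R(\rho)=-\nabla\cdot B(\rho)-f(\rho)$. It is \eqref{eq:spde} with $\Phi'$ replaced by $\Phi'-\frac12F_1(\sigma')^2$. Under \cite[Assumption 3.2]{FGG22} this function is bounded above and below by positive constants. The two notions of solution then agree, after subtracting $\frac12F_1\delta_0(r-\rho)|\nabla\sigma(\rho)|^2$ from the kinetic measure. Assumption \ref{ass:wp} is the starting point of their construction, see \cite[Theorem 4.9]{FGG22}. We prove no new well-posedness result, and for $R\ne0$ we take it as a hypothesis.
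\end{remark}

Call $\psi$ \emph{admissible} if $\psi$ and $\nabla_x\psi$ are $C^1$ on $\T^d\times[0,\infty)$, and $\nabla_x\psi$ and $\partial_r\psi$ have compact support in $\T^d\times(0,\infty)$. Thus $\psi$ is constant near $r=0$ and near $r=\infty$. If $\psi=S'(r)$ is admissible, then \eqref{eq:ibp} gives, for any base point $r_0\ge0$,
\begin{equation}\label{eq:xind}
\begin{aligned}
\cA_t(S')&=\frac12\int\Big(F_3\,(S''\sigma^2)(\rho_t)-\nabla\cdot F_2\int_{r_0}^{\rho_t}S''\sigma\sigma'\dd r\Big)+\int S'(\rho_t)R(\rho_t),\\
I_t(L_\alpha S')&=-\int\Big(\partial_\alpha e_\alpha\int_{r_0}^{\rho_t}S''\sigma\dd r\Big).
\end{aligned}
\end{equation}

\begin{lemma}\label{lem:ito}
Under Assumptions \ref{ass:noise} and \ref{ass:coeff}, every solution satisfies \eqref{eq:kin} for every admissible $\psi$. Moreover, with a deterministic constant $C_\psi$,
\begin{equation}\label{eq:bdd}
|\cA_t(\psi)|\le C_\psi\big(1+\|R(\rho_t)\|_1\big),\qquad\sum_\alpha I_t(L_\alpha\psi)^2\le C_\psi .
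\end{equation}
\end{lemma}

\begin{proof}
For any $h$ we have $|I_t(h)|\le\|h\|_{L^1(\T^d\times(0,\infty))}$. This gives the second bound, since $\sum_\alpha|L_\alpha\psi|^2$ is bounded and compactly supported. It gives the first after \eqref{eq:ibp} is applied to the two terms containing $\nabla\rho_t$.

For compactly supported $\psi$, \eqref{eq:kin} follows by approximation in $C^1$. For $\psi=1$ it is the mass balance. By linearity it remains to treat one smooth $\psi(r)$ that vanishes near $0$ and equals $1$ near $\infty$. Let $\chi$ be smooth and nondecreasing, with $\chi=0$ on $(-\infty,0]$ and $\chi=1$ on $[1,\infty)$, and set $\chi_n=\chi(\cdot-n)$. Then \eqref{eq:kin} holds for $\psi-\chi_n$. As $n\to\infty$, we have $I_t(\chi_n)\to0$ and $\E q_T(\chi_n')\to0$. Use \eqref{eq:xind} with $r_0=0$, and integrate $\chi_n'\sigma\sigma'=\frac12\chi_n'(\sigma^2)'$ by parts. Assumption \ref{ass:coeff} gives
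\[
|\cA_t(\chi_n)|+\sum_\alpha I_t(L_\alpha\chi_n)^2\le C\int_{\{\rho_t>n\}}\big(1+\rho_t+\sigma^2(\rho_t)+|R(\rho_t)|\big).
\]
The integral of the right side over $[0,T]$ tends to zero almost surely. Hence all terms with $\chi_n$ vanish in the limit.
\end{proof}

All other terms in \eqref{eq:kin} are continuous in $t$, so $q$ charges no single time. Now let $R=0$ and $\rho_0\in X_M$, and let $K\subset(0,\infty)$ be compact. An admissible $\psi(r)$ with $\psi'\ge\one_K$ yields
\begin{equation}\label{eq:qK}
q_T(\one_K)\le C_{K,M}(1+T)+\sum_\alpha\int_0^TI_t(L_\alpha\psi)\dd W^\alpha_t .
\end{equation}

\section{A priori estimates for SPDEs with conservative noise}\label{sec:est}

Assumptions \ref{ass:noise}, \ref{ass:coeff} and \ref{ass:wp} are in force from now on. We first prove the one estimate needed for the RDS, and then the bounds needed for ergodicity.

\subsection{A short-time estimate}

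\begin{prop}\label{prop:short}
Let $\rho$ start from a smooth, strictly positive $g$. For every $p\ge2$ there is $C=C(g,p)$ such that
\[
\E\sup_{s\le t}\|\rho_s-g\|_1^p\le Ct^{p/4}\qquad\text{for }t\in[0,1].
\]
\end{prop}

\begin{proof}
Choose a smooth, even, convex $J$ with $J(0)=0$, $J''(0)>0$, and $J''(z)=0$ for $|z|\ge\frac12\min g$. Then $\psi(x,r)=J'(r-g(x))$ is admissible, and
\[
y_s:=\int J(\rho_s-g)=I_s(\psi)-I_0(\psi).
\]
By the mass balance and Gr\"onwall's inequality, $\|R(\rho_s)\|_1\le C$ for $s\le1$. Since $\partial_r\psi\ge0$, Lemma \ref{lem:ito} gives $0\le y_s\le Cs+N_s$, where $N$ is a martingale with $N_0=0$ and $\langle N\rangle_s\le Cs$. The Burkholder--Davis--Gundy inequality yields $\E\sup_{s\le t}y_s^{p}\le Ct^{p/2}$ for every $p\ge1$. Finally $|z|\le C(J(z)+J(z)^{1/2})$, so $\|\rho_s-g\|_1\le C(y_s+y_s^{1/2})$.
\end{proof}

\subsection{Level set energies and smoothing}

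\begin{assumption}[Growth at infinity]\label{ass:growth}
We have $R=0$ and $\Lambda=0$. There is $\mu\in((1-2/d)_+,1]$ such that
\[
r^{1+\mu}+\sigma^2(r)\le C\,\Theta(r)^2\qquad\text{for }r\ge1 .
\]
\end{assumption}

\begin{lemma}\label{lem:auto}
The hypotheses of Theorem \ref{thm:FG} imply Assumption \ref{ass:growth} with $\mu=1$.
\end{lemma}

\begin{proof}
Since $\sigma^2\le CU_2$, it suffices to show $r\le C\Theta(r)$ for $r\ge1$. By condition 1, $\Phi'$ is bounded near $0$. In the first alternative of condition 3, letting $r\to0$ forces $p=2$ and $\theta=0$, so $\Theta'\ge c$. In the second, $r^l\le C\Theta_p(r)^2\le Cr^{p-2}\Theta(r)^2$. Letting $r\to0$ forces $l\ge p$, and the claim follows.
\end{proof}

For the rest of this section, Assumption \ref{ass:growth} holds, $M>0$ is fixed, and $\rho$ starts from a bounded $g\in X_M$. Constants may depend on $M$, but not on $g$. For $\kappa\ge0$ put
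\[
m_\kappa(t)=\big|\{|\rho_t-M|>\kappa\}\big|,\qquad v_\kappa(r)=(|r-M|-\kappa)_+ .
\]
For $\kappa\in[M/4,M/2]\cup[M,\infty)$ let $O_\kappa=\{r>M/4:|r-M|>\kappa\}$ and
\[
S_\kappa(r)=\int_M^r\!\int_M^s\one_{O_\kappa}(z)\dd z\dd s,\qquad G_\kappa(r)=\int_M^r\one_{O_\kappa}(s)\sqrt{\Phi'(s)}\dd s .
\]
Direct integration shows that
\begin{equation}\label{eq:Sv}
\tfrac18v_\kappa^2\le S_\kappa\le\tfrac12v_\kappa^2\qquad\text{on }[0,\infty).
\end{equation}
The energy and the dissipation are $\cE_\kappa(t)=\int S_\kappa(\rho_t)$ and $D_\kappa(t)=\|\nabla G_\kappa(\rho_t)\|_2^2$. As $O_\kappa$ stays away from $0$, the behaviour of $\Phi'$ and $\sigma'$ there plays no role. The next lemma is \eqref{eq:kin} for $\psi=S_\kappa'$, and is proved in Appendix \ref{app:energy}.

\begin{lemma}\label{lem:energy}
The process $\cE_\kappa$ is a continuous semimartingale, and $G_\kappa(\rho_t)\in H^1(\T^d)$ for almost every $(\omega,t)$. There is a continuous local martingale $N$ with
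\[
\mathrm d\cE_\kappa\le(-D_\kappa+Z_\kappa)\dd t+\mathrm dN,\qquad\mathrm d\langle N\rangle\le\cE_\kappa Z_\kappa\dd t .
\]
Here $Z_\kappa=C\int_{\{|\rho-M|>\kappa\}}(1+\Theta(\rho)^2)$, with $C$ independent of $\kappa$.
\end{lemma}

\begin{lemma}\label{lem:sobolev}
There is $\beta\in(0,1)$ such that, whenever $m_\kappa\le1/2$,
\[
Z_\kappa\le C_\kappa m_\kappa+Cm_\kappa^\beta D_\kappa,\qquad
\cE_\kappa\le C_\kappa m_\kappa^\beta D_\kappa,\qquad
\cE_\kappa^{1+\beta}\le C_\kappa(1+D_\kappa).
\]
The constant $C$ is independent of $\kappa$, and $C_\kappa$ is bounded for bounded $\kappa$.
\end{lemma}

\begin{proof}
Since $\mu>(1-2/d)_+$, there is $s\in(2/\mu,\infty)$ with $H^1(\T^d)\subset L^s(\T^d)$. The function $G=G_\kappa(\rho)$ vanishes outside a set of measure $m_\kappa\le1/2$. The Sobolev--Poincar\'e and H\"older inequalities give
\begin{equation}\label{eq:FK}
\|G\|_s^2\le CD_\kappa,\qquad\|G\|_2^2\le\|G\|_{2/\mu}^2\le Cm_\kappa^{\mu-2/s}D_\kappa .
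\end{equation}
The first claim follows from $\Theta\le\Theta(M+\kappa)+|G_\kappa|$.

Next, $v_\kappa(r)^2\le C_\kappa G_\kappa(r)^2(1+r)^{1-\mu}$. For bounded $r$ this holds because $\Phi'$ is continuous and positive on $[M/4,\infty)$. For large $r$ it holds because $G_\kappa(r)\ge\frac12\Theta(r)\ge cr^{(1+\mu)/2}$. H\"older's inequality gives $\cE_\kappa\le C_\kappa\|G\|_{2/\mu}^2(1+M)^{1-\mu}$, and the second claim follows.

Finally let $p=s(1+\mu)/2$. Then $p>1+1/\mu\ge2$, so its conjugate exponent satisfies $p'<1+\mu$. From $\rho^{(1+\mu)/2}\le C_\kappa(1+|G|)$ and \eqref{eq:FK} we get $\|\rho\|_p^{1+\mu}\le C_\kappa(1+D_\kappa)$. Interpolation with $\|\rho\|_1=M$ gives $\cE_\kappa\le\|\rho\|_2^2\le C\|\rho\|_p^{p'}$. All three claims hold with $\beta=\min\{\mu-2/s,\,(1+\mu)/p'-1\}$.
\end{proof}

\begin{prop}\label{prop:smooth}
For $t\in(0,1]$ we have $\E\|\rho_t\|_2^2\le Ct^{-1/\beta}$.
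\end{prop}

\begin{proof}
For $\kappa\ge M$ we have $m_\kappa\le M/(M+\kappa)$. Fix $\kappa$ so large that $Z_\kappa\le C+\frac12D_\kappa$. Then
\[
\mathrm d\cE_\kappa\le(C-c\,\cE_\kappa^{1+\beta})\dd t+\mathrm dN .
\]
Let $n=1+1/\beta$. Young's inequality gives $nt^{n-1}\cE_\kappa\le c\,t^n\cE_\kappa^{1+\beta}+C$, so $\mathrm d(t^n\cE_\kappa)\le C\dd t+t^n\dd N$ on $[0,1]$. Localization and Fatou's lemma yield $t^n\E\cE_\kappa(t)\le Ct$. It remains to note that $\|\rho_t\|_2^2\le C(1+\cE_\kappa(t))$.
\end{proof}

\subsection{Two-sided bounds near the constant state}\label{sec:twosided}

\begin{prop}\label{prop:twosided}
There are $\tau\in(0,1/3]$ and $\eps_*>0$ such that $\|g-M\|_1\le\eps_*$ implies
\[
\PP\big(\|\rho_t-M\|_\infty\le M/2\ \text{ for all }t\in[2\tau,3\tau]\big)\ge7/8 .
\]
\end{prop}

\begin{proof}
Fix an integer $j\ge4/\beta$. For small $\tau$, to be chosen, set $\eps_*=\tau^{j+1}$ and
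\[
\kappa_n=\frac M2-2^{-n}\frac M4,\qquad\delta_0=\tau^j,\quad\delta_{n+1}=\delta_n^{1+\beta/8},\qquad t_0=\tau,\quad t_{n+1}=t_n+\delta_n^{\beta/2}.
\]
For small $\tau$ we have $\sum_n\delta_n^{\beta/4}\le2\tau$, and hence $t_n\le2\tau$. Also $\sup_n4^n\delta_n^{\beta/8}\to0$ as $\tau\to0$. Let
\[
\Omega_n=\{m_{\kappa_n}(t)\le\delta_n\text{ for all }t\in[t_n,3\tau]\}.
\]
The desired bound holds on $\bigcap_n\Omega_n$. We show that
\begin{equation}\label{eq:DGgoal}
\PP(\Omega_0^c)\le C\tau,\qquad\PP(\Omega_n\setminus\Omega_{n+1})\le C\delta_n^{\beta/4},
\end{equation}
with $C$ independent of $\tau$ and $n$. Summing and taking $\tau$ small then proves the proposition.

\emph{The first level.} Let $k_i=iM/(4j+4)$. For $0\le i\le j$ choose a smooth convex $J_i\ge0$ that vanishes exactly on $[M-k_i,M+k_i]$, with $J_i''$ supported in $[M/2,3M/2]$. Then $J_i(r)\le C|r-M|$ and $m_{k_{i+1}}\le C\int J_i(\rho)$. By \eqref{eq:xind} with $r_0=M$, we have $|\cA(J_0')|\le C$ and $|\cA(J_i')|\le Cm_{k_i}$ for $i\ge1$. By Lemma \ref{lem:ito},
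\[
\int J_i(\rho_t)\le Y^i_t:=C\eps_*+\int_0^t|\cA_s(J_i')|\dd s+N^i_t
\]
with a martingale $N^i$ of mean zero. So $Y^i$ is a nonnegative submartingale, and induction on $i$ gives $\E Y^i_{3\tau}\le C\tau^{i+1}$. Since $m_{M/4}\le CY^j$, Doob's inequality gives $\PP(\Omega_0^c)\le C\tau^{j+1}/\delta_0=C\tau$.

\emph{The iteration.} Fix $n$, write $\delta=\delta_n$, and drop the index $\kappa_n$. Let
\[
\vartheta=\inf\{t\ge t_n:m(t)>\delta\}\wedge3\tau .
\]
This is a stopping time, because $m$ is a lower semicontinuous function of $\rho\in L^1$. For small $\tau$, Lemma \ref{lem:sobolev} gives $3Z\le D+C\delta$ and $D\ge c\delta^{-\beta}\cE$ on $[t_n,\vartheta)$. On this interval, Lemma \ref{lem:energy} and It\^o's formula give
\begin{align}
\mathrm d\cE&\le(-c\delta^{-\beta}\cE+C\delta)\dd t+\mathrm dN,\label{eq:DG1}\\
\mathrm d(\cE^2)&\le\cE(-2D+3Z)\dd t+2\cE\dd N\le C_1\delta^{2+\beta}\dd t+2\cE\dd N.\label{eq:DG2}
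\end{align}
Multiply \eqref{eq:DG1} by $\exp(c\delta^{-\beta}(t-t_n))$ and localize. Proposition \ref{prop:smooth} and $t_n\ge\tau\ge\delta$ give
\begin{equation}\label{eq:DG3}
\E\big[\cE(t_{n+1})\one_{\{\vartheta>t_{n+1}\}}\big]\le C\delta^{-1/\beta}e^{-c\delta^{-\beta/2}}+C\delta^{1+\beta}\le C\delta^{1+\beta}.
\end{equation}
By \eqref{eq:DG2}, the process $Y_t=\cE(t\wedge\vartheta)^2+C_1\delta^{2+\beta}(1-t\wedge\vartheta)$, $t\ge t_{n+1}$, is a nonnegative local supermartingale. Hence for $y>0$
\[
\PP\Big(\sup_{t\ge t_{n+1}}Y_t\ge y^2\,\Big|\,\cF_{t_{n+1}}\Big)\le\min\{1,y^{-2}Y_{t_{n+1}}\}\le y^{-1}Y_{t_{n+1}}^{1/2}.
\]
Take $y=\delta^{1+\beta/4}$, integrate over $\{\vartheta>t_{n+1}\}$, and use \eqref{eq:DG3}. Since $\vartheta=3\tau$ on $\Omega_n$,
\[
\PP\Big(\Omega_n\cap\Big\{\sup_{[t_{n+1},3\tau]}\cE\ge\delta^{1+\beta/4}\Big\}\Big)\le C\delta^{\beta/4}.
\]
On the rest of $\Omega_n$, \eqref{eq:Sv} gives, for $t\in[t_{n+1},3\tau]$ and small $\tau$,
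\[
m_{\kappa_{n+1}}(t)\le8(\kappa_{n+1}-\kappa_n)^{-2}\cE(t)\le C4^n\delta_n^{\beta/8}\delta_{n+1}\le\delta_{n+1}.
\]
This proves \eqref{eq:DGgoal}.
\end{proof}

\section{Stochastic flows and RDS}\label{sec:rds}

Assumption \ref{ass:growth} is not used in this section. Let $\Omega$ be the space of sequences of continuous paths $\R\to\R^d$ that vanish at $0$. It carries the Borel $\sigma$-algebra $\cF^0$, the two-sided Wiener measure $\PP$, and the measure preserving shifts $\theta_s\omega=\omega(s+\cdot)-\omega(s)$. Let $W$ be the coordinate process, and let $(\cF_t)_{t\in\R}$ be the usual augmentation of the filtration generated by the increments before time $t$.

\begin{definition}
A \emph{continuous RDS} on a metric space $Y$ is a map $\varphi\colon[0,\infty)\times Y\times\Omega\to Y$ that is jointly Borel measurable, continuous in $(t,y)$ for every $\omega$, and satisfies
\[
\varphi(0,y,\omega)=y,\qquad\varphi(t+s,y,\omega)=\varphi\big(t,\varphi(s,y,\omega),\theta_s\omega\big)
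\]
for all $s,t\ge0$, $y\in Y$ and $\omega\in\Omega$.
\end{definition}

Let $\cG$ be the set of continuous maps $\phi\colon[0,\infty)\times X\to X$ with $\phi(0,g)=g$ and
\[
\|\phi(t,g)-\phi(t,h)\|_1\le e^{\Lambda t}\|g-h\|_1 .
\]
If $R=0$, we also require that $\phi$ preserves mass. Fix a countable dense set $\cD\subset X$ of smooth, strictly positive functions. Restriction identifies $\cG$ with a closed subset of $C([0,\infty);X)^{\cD}$. In this topology $\cG$ is Polish. By the Lipschitz bound, the evaluation $(\phi,t,g)\mapsto\phi(t,g)$ is jointly continuous.

\subsection{Construction of a continuous flow}

\begin{lemma}[Crude cocycle]\label{lem:crude}
There is a Borel map $\Omega\ni\omega\mapsto\phi_\omega\in\cG$, adapted and independent of $\cF_0$, with the following properties.
\begin{enumerate}
\item Every solution satisfies $\rho_t=\phi_\omega(t,\rho_0)$ for all $t$, almost surely.
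\item For each $s\ge0$, almost surely, $\phi_\omega(t+s,g)=\phi_{\theta_s\omega}(t,\phi_\omega(s,g))$ for all $t$ and $g$.
\end{enumerate}
\end{lemma}

\begin{proof}
Solve the equation for each $g\in\cD$ in the filtration generated by $(W_t)_{t\ge0}$. These processes are independent of $\cF_0$ and are also solutions for $(\cF_t)$. By \eqref{eq:stab} they almost surely define an element of $\cG$. Let $\phi$ be a Borel version of it.

For any solution $\rho$, almost surely $\|\rho_t-\phi_\omega(t,h)\|_1\le e^{\Lambda t}\|\rho_0-h\|_1$ for all $t$ and all $h\in\cD$. Letting $h\to\rho_0(\omega)$ proves the first property.

For $g,h\in\cD$, both $\phi_\omega(s+\cdot,g)$ and $\phi_{\theta_s\omega}(\cdot,h)$ are solutions for the filtration $(\cF_{s+t})_{t\ge0}$ and the Brownian motions $W_{s+\cdot}-W_s$. Apply \eqref{eq:stab} and let $h\to\phi_\omega(s,g)$. This gives the second property for $g\in\cD$, and density gives it for all $g$.
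\end{proof}

Let $\cC$ be the closed subset of $C(\R;\cG)$ formed by the paths $\Gamma$ with the flow property
\begin{equation}\label{eq:flow}
\Gamma_s(t+u,g)=\Gamma_{s+u}\big(t,\Gamma_s(u,g)\big)\qquad(s\in\R,\ t,u\ge0,\ g\in X).
\end{equation}

\begin{lemma}[Continuity in the initial time]\label{lem:flow}
The process $s\mapsto\phi_{\theta_s\omega}$ has a modification with paths in $\cC$.
\end{lemma}

\begin{proof}
For $g\in\cD$ define $Z^g_s\in C(\R;X)$ by $Z^g_s(t)=\phi_{\theta_s\omega}((t-s)_+,g)$. Let $-T\le s\le s'\le T$. Lemma \ref{lem:crude} gives, almost surely,
\[
\sup_{|t|\le T}\|Z^g_s(t)-Z^g_{s'}(t)\|_1\le e^{2\Lambda T}\sup_{0\le u\le s'-s}\|\phi_{\theta_s\omega}(u,g)-g\|_1 .
\]
If $s'-s\le1$, the eighth moment of the right side is at most $C|s'-s|^2$ by Proposition \ref{prop:short}. Kolmogorov's criterion, applied for each $T\in\N$, gives a continuous modification $\tilde Z^g$.

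Put $\Gamma_s(t,g)=\tilde Z^g_s(s+t)$. This is a continuous path in $C([0,\infty);X)^\cD$ and a modification of $\phi_{\theta_s\omega}$. Almost surely, $\Gamma_s\in\cG$ and \eqref{eq:flow} hold for all rational $s$ and $u$. Both properties extend to all $s$ and $u$ by continuity.
\end{proof}

\subsection{Perfection and generation of an RDS}

As in \cite{AS95,KS97}, we remove the exceptional sets by discarding null sets of times along each orbit of the shift.

\begin{theorem}\label{thm:rds}
Under Assumptions \ref{ass:noise}, \ref{ass:coeff} and \ref{ass:wp} there is a continuous RDS $\varphi$ on $X$ such that
\[
\|\varphi(t,g,\omega)-\varphi(t,h,\omega)\|_1\le e^{\Lambda t}\|g-h\|_1\qquad\text{for all }t,g,h,\omega .
\]
It is adapted and independent of $\cF_0$, and it preserves mass if $R=0$. Every solution of \eqref{eq:spde} satisfies $\rho_t(\omega)=\varphi(t,\rho_0(\omega),\omega)$ for all $t$, almost surely.
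\end{theorem}

\begin{proof}
Let $L^0$ be the Polish space of measurable maps $\R\to\cG$ modulo Lebesgue null sets, with local convergence in measure. The inclusion $\iota\colon\cC\to L^0$ is continuous and injective. By the Lusin--Souslin theorem \cite[Theorem 15.1]{Kec95}, a continuous injection between Polish spaces has a Borel image and a Borel inverse.

Define $\Pi\colon\Omega\to L^0$ by $\Pi(\omega)=(s\mapsto\phi_{\theta_s\omega})$. This map is Borel, since its distance to any fixed element is measurable by Fubini's theorem. So $\Omega^*=\Pi^{-1}(\iota\cC)$ belongs to $\cF^0$. It has probability one by Lemma \ref{lem:flow} and Fubini's theorem. For $\omega\in\Omega^*$ let $\Gamma^\omega=\iota^{-1}\Pi(\omega)$. Since $\cC$ is translation invariant, $\Omega^*$ is invariant under every shift, and $\Gamma^{\theta_u\omega}_s=\Gamma^\omega_{s+u}$ for all $s,u$. Set
\[
\varphi(t,g,\omega)=\Gamma^\omega_0(t,g)\quad\text{on }\Omega^*,\qquad\varphi(t,g,\omega)=g\quad\text{off }\Omega^* .
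\]
Then $\omega\mapsto\varphi(\cdot,\cdot,\omega)\in\cG$ is Borel, and \eqref{eq:flow} gives the cocycle identity for every $\omega$.

Finally, $\varphi(\cdot,\cdot,\theta_s\omega)=\phi_{\theta_s\omega}$ for almost every $(s,\omega)$. Fix one $s$ for which this holds almost surely. As $\theta_s$ preserves $\PP$, we get $\varphi=\phi$ almost surely. The remaining claims follow from Lemma \ref{lem:crude}.
\end{proof}

\section{Exponential ergodicity}\label{sec:erg}

We first reduce exponential contraction to three properties, and then verify them for \eqref{eq:spde}. We write $\varphi_ty=\varphi(t,y,\cdot)$. The action of the associated Markov semigroup on measures is $P_t^*$, and $\mathcal W_1$ is the Wasserstein distance of order one.

\subsection{An abstract contraction argument}

\begin{prop}\label{prop:abstract}
Let $(Y,\mathsf d)$ be a bounded, complete, separable metric space. Let $\varphi$ be a continuous RDS on $Y$ that is adapted, independent of $\cF_0$, and $1$-Lipschitz in $y$. Suppose that there are Borel sets $K,U\subset Y$, a time $T>0$ and $p,c_0\in(0,1)$ such that:
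\begin{enumerate}
\item[(a)] for all $y,z\in Y$ there is $t\le T$ with $\PP(\varphi_ty,\varphi_tz\in K)\ge p$;
\item[(b)] for all $y,z\in K$ there is $t\le T$ with $\PP(\varphi_ty,\varphi_tz\in U)\ge p$;
\item[(c)] for all $y,z\in U$ we have $\E\,\mathsf d(\varphi_Ty,\varphi_Tz)\le(1-c_0)\mathsf d(y,z)$.
\end{enumerate}
Then there are $C,\gamma>0$ such that the following hold.
\begin{enumerate}
\item $\E\,\mathsf d(\varphi_ty,\varphi_tz)\le Ce^{-\gamma t}\mathsf d(y,z)$ for all $y,z\in Y$ and $t\ge0$.
\item $\mathcal W_1(P_t^*\pi,P_t^*\pi')\le Ce^{-\gamma t}\mathcal W_1(\pi,\pi')$ for all probability measures $\pi,\pi'$ on $Y$.
\item There is an $\cF_0$-measurable $y^*$ with $\varphi_ty^*=y^*\circ\theta_t$ almost surely, for each $t\ge0$. Its law is the only invariant probability measure.
\item For each $y\in Y$, almost surely $\limsup_{t\to\infty}t^{-1}\log\mathsf d(\varphi_ty,\varphi_ty^*)\le-\gamma$.
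\end{enumerate}
\end{prop}

\begin{proof}
The function $\Delta_t(y,z)=\E\,\mathsf d(\varphi_ty,\varphi_tz)$ is nonincreasing in $t$. By the cocycle property and independence, $\Delta_{t+s}(y,z)=\E\Delta_s(\varphi_ty,\varphi_tz)$. For $y,z\in K$ take $t$ from (b). Then (c) and the pathwise Lipschitz bound give
\[
\Delta_{2T}(y,z)\le\E\big[(1-c_0\one_{\{\varphi_ty,\varphi_tz\in U\}})\,\mathsf d(\varphi_ty,\varphi_tz)\big]\le(1-c_0p)\,\mathsf d(y,z).
\]
The same argument with (a) gives $\Delta_{3T}\le(1-c_0p^2)\mathsf d$ on $Y\times Y$. Iteration proves claim 1. Integration against a coupling of $\pi$ and $\pi'$ proves claim 2.

Fix $y$ and let $y_t(\omega)=\varphi(t,y,\theta_{-t}\omega)$. For $t'>t$, the point $y_{t'}$ is the image of an $\cF_{-t}$-measurable point under $\varphi(t,\cdot,\theta_{-t}\omega)$. So $\E\,\mathsf d(y_t,y_{t'})\le Ce^{-\gamma t}\operatorname{diam}Y$, and $y_t$ converges in probability to some $y^*$. Let $t\to\infty$ in $\varphi_sy_t=y_{t+s}\circ\theta_s$. This proves claim 3, with uniqueness following from claim 2.

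Finally, $\mathsf d(\varphi_ty,\varphi_ty^*)$ is nonincreasing in $t$ and has expectation at most $Ce^{-\gamma t}\operatorname{diam}Y$. The Borel--Cantelli lemma along integer times proves claim 4.
\end{proof}

For the rest of the section, Assumption \ref{ass:growth} holds and $M>0$ is fixed.

\subsection{Reaching the constant state}\label{sec:reach}

Under $\PP$, the It\^o term $\cA(S')$ feeds a convex entropy $\int S(\rho)$ at a rate of order one. The next lemma switches this source off on an arbitrarily long interval, by one change of measure that works for all initial data.

\begin{lemma}\label{lem:girsanov}
Let $\eta\in C_c^\infty((0,\infty))$, let $S''=\eta^2$ with $S(0)=S'(0)=0$, and let $T>0$. There is a probability measure $\Q$ on $\cF_T$, with bounded density with respect to $\PP$, such that every solution starting from a bounded $g\in X_M$ satisfies
\[
\E^\Q\Big[\int S(\rho_t)+\frac12q_t(\eta^2)\Big]\le\int S(g)+1\qquad\text{for }t\le T .
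\]
\end{lemma}

\begin{proof}
In this proof $\alpha$ and $\beta$ are noise indices, and constants do not depend on $g$. Let $\eps=1/(4T)$.

\emph{The correctors.} The functions $\psi_\alpha=L_\alpha S'=-\eta^2\sigma\,\partial_\alpha e_\alpha$ are admissible and compactly supported. They satisfy
\begin{equation}\label{eq:eta}
|\partial_r\psi_\alpha|\le C_\alpha|\eta| .
\end{equation}
Put $H=I(S')=\int S(\rho)$, $h_\alpha=I(\psi_\alpha)$ and $c_{\alpha\beta}=I(L_\beta\psi_\alpha)$. By \eqref{eq:L},
\[
c_{\alpha\alpha}=\int\eta^2(\rho)\big(\sigma\sigma'(\rho)\,e_\alpha\partial_\alpha e_\alpha\,\partial_\alpha\rho+\sigma^2(\rho)(\partial_\alpha e_\alpha)^2\big).
\]
Let $\cN=\{(k,j):k\le N\}$ and $n=|\cN|$, and let $F_2^{>N},F_3^{>N}$ be the tails of the series defining $F_2,F_3$. These tails tend to zero uniformly. By Young's inequality we can therefore fix $N$ such that
\begin{equation}\label{eq:tail}
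\begin{aligned}
\cA(S')-\frac12\sum_{\alpha\in\cN}c_{\alpha\alpha}
&=\frac12\int\eta^2(\rho)\big(\sigma\sigma'(\rho)F_2^{>N}\cdot\nabla\rho+\sigma^2(\rho)F_3^{>N}\big)\\
&\le\frac14\int\eta^2(\rho)\Phi'(\rho)|\nabla\rho|^2+\eps .
\end{aligned}
\end{equation}
All sums below are over $\cN$. The functions $L_\beta\psi_\alpha$ need not be admissible, so we choose $\psi_{\alpha\beta}\in C_c^\infty(\T^d\times(0,\infty))$ within $\eps/n^2$ of them in $L^1$. Then $h_{\alpha\beta}=I(\psi_{\alpha\beta})$ satisfies
\begin{equation}\label{eq:approx}
|h_{\alpha\beta}-c_{\alpha\beta}|\le\eps/n^2 .
\end{equation}
The processes $h_\alpha$ and $h_{\alpha\beta}$ are bounded. Let $K\subset(0,\infty)$ be a compact set such that all $\psi_\alpha,\psi_{\alpha\beta}$ are supported in $\T^d\times K$. Define
\[
\cH=H-\sum_\alpha W^\alpha h_\alpha+\frac12\sum_{\alpha,\beta}W^\alpha W^\beta h_{\alpha\beta}.
\]

\emph{The measure.} Let $w=(W^\alpha)_{\alpha\in\cN}$ and $\lambda\ge1$. Constants below may depend on $T$ and on the choices above, but not on $\lambda$. Since $\int_0^tw\cdot\mathrm dw=\frac12(|w_t|^2-nt)$, the exponential
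\[
\exp\Big(-\lambda\int_0^tw\cdot\mathrm dw-\frac{\lambda^2}2\int_0^t|w|^2\dd s\Big)
\]
is at most $e^{\lambda nt/2}$, and so is a martingale. Let its value at $T$ be the density of $\Q$. By Girsanov's theorem, $\mathrm dW^\alpha=-\lambda W^\alpha\one_{\alpha\in\cN}\dd t+\mathrm d\tilde W^\alpha$ with independent $\Q$-Brownian motions $\tilde W^\alpha$.

Thus $\lambda^{1/2}w_{t/\lambda}$ is an Ornstein--Uhlenbeck process of rate one started at zero. Its supremum over a unit interval has uniformly bounded moments, and $\lceil\lambda T\rceil$ such intervals cover $[0,\lambda T]$. Hence
\begin{equation}\label{eq:OU}
\E^\Q|w_t|^2\le\frac n{2\lambda},\qquad\E^\Q|w_t|^3\le C\lambda^{-3/2},\qquad\E^\Q\sup_{t\le T}|w_t|^8\le C\lambda^{-3}.
\end{equation}
Rewriting \eqref{eq:qK} in terms of $\tilde W$ and using \eqref{eq:bdd} gives $\|q_T(\one_K)\|_{L^2(\Q)}\le C\lambda^{1/2}$. By the Cauchy--Schwarz inequality,
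\begin{equation}\label{eq:wq}
\E^\Q\Big[\sup_{t\le T}|w_t|^2\,q_T(\one_K)\Big]\le C\lambda^{-3/4}\lambda^{1/2}=C\lambda^{-1/4}.
\end{equation}

\emph{The cancellation.} Put $z=|w|+|w|^2+\lambda|w|^3$. By Lemma \ref{lem:ito} and the product rule, the following identities hold up to stochastic integrals against $\tilde W$:
\begin{align*}
\mathrm dH&\simeq-\mathrm dq(\eta^2)+\Big(\cA(S')-\lambda\sum W^\alpha h_\alpha\Big)\mathrm dt,\\
\mathrm d\sum W^\alpha h_\alpha&\simeq-\sum W^\alpha\dd q(\partial_r\psi_\alpha)\\
&\quad+\Big(\sum c_{\alpha\alpha}-\lambda\sum W^\alpha h_\alpha-\lambda\sum W^\alpha W^\beta c_{\alpha\beta}+O(z)\Big)\mathrm dt,\\
\tfrac12\dd\sum W^\alpha W^\beta h_{\alpha\beta}&\simeq-\tfrac12\sum W^\alpha W^\beta\dd q(\partial_r\psi_{\alpha\beta})\\
&\quad+\Big(\tfrac12\sum h_{\alpha\alpha}-\lambda\sum W^\alpha W^\beta h_{\alpha\beta}+O(z)\Big)\mathrm dt .
\end{align*}
The omitted integrands are bounded in $\ell^2$ by $C(1+|w|^2)$, so the omitted terms are $\Q$-martingales.

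Subtract the second identity from the sum of the other two. By \eqref{eq:eta} and Young's inequality, the terms with $q$ add up to at most $-\frac34\dd q(\eta^2)+C|w|^2\dd q(\one_K)$. The coefficient of $\mathrm dt$ is
\[
\cA(S')-\frac12\sum c_{\alpha\alpha}+\frac12\sum(h_{\alpha\alpha}-c_{\alpha\alpha})+\lambda\sum W^\alpha W^\beta(c_{\alpha\beta}-h_{\alpha\beta})+O(z).
\]
Use \eqref{eq:tail}, \eqref{eq:approx} and the lower bound on $q$ in Definition \ref{def:sol}. Up to a $\Q$-martingale,
\[
\mathrm d\cH+\tfrac12\dd q(\eta^2)\le\Big(\frac{3\eps}2+\frac{\eps\lambda}n|w|^2+Cz\Big)\mathrm dt+C|w|^2\dd q(\one_K).
\]
We have $\cH_0=\int S(g)$ and $|\cH-H|\le Cz$. So \eqref{eq:OU} and \eqref{eq:wq} give
\[
\E^\Q\big[H_t+\tfrac12q_t(\eta^2)\big]\le\int S(g)+2\eps T+C\lambda^{-1/4}.
\]
As $2\eps T=1/2$, it remains to take $\lambda$ large.
\end{proof}

\begin{prop}\label{prop:reach}
For all $K_0,\eps>0$ there are $T,p>0$ with the following property. For all $g^1,g^2\in X_M$ with $\|g^i\|_2\le K_0$ there is $t\le T$ such that
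\[
\PP\big(\|\varphi_tg^1-M\|_1+\|\varphi_tg^2-M\|_1<\eps\big)\ge p .
\]
\end{prop}

\begin{proof}
Let $\delta\in(0,1/2]$. In Lemma \ref{lem:girsanov} take $0\le\eta\le1$ with $\eta=1$ on $[\delta,1/\delta]$. Then
\[
\tfrac1{2\delta}(r-1/\delta)_+\le S(r)\le\tfrac12r^2 .
\]
So the truncation $\hat\rho=(\rho\vee\delta)\wedge\delta^{-1}$ satisfies $\|\rho-\hat\rho\|_1\le\delta+2\delta\int S(\rho)$. Since $\int\rho=M$, the Poincar\'e inequality gives
\begin{align*}
\|\rho-M\|_1&\le2\|\rho-\hat\rho\|_1+C\|\nabla\hat\rho\|_2\\
&\le2\delta+4\delta\int S(\rho)+C_\delta\Big(\int\eta^2(\rho)\Phi'(\rho)|\nabla\rho|^2\Big)^{1/2}.
\end{align*}
Put $H_0=1+K_0^2/2$. For bounded $g\in X_M$ with $\|g\|_2\le K_0$, Lemma \ref{lem:girsanov} yields
\[
\frac1T\int_0^T\E^\Q\|\varphi_tg-M\|_1\dd t\le2\delta+4\delta H_0+C_\delta(2H_0/T)^{1/2}.
\]
The constant $C_\delta$ does not depend on $T$. By mollification and Theorem \ref{thm:rds}, the bound extends to unbounded $g$.

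Choose first $\delta$ and then $T$ so that the right side is at most $\eps/4$, and add the bounds for $g^1$ and $g^2$. For some $t\le T$, the sum of the two distances has $\Q$-expectation at most $\eps/2$. The event in question then has $\Q$-probability at least $1/2$. The density of $\Q$ is bounded and does not depend on $g^1,g^2$, so the claim follows.
\end{proof}

\subsection{Strict contraction near the constant state}\label{sec:local}

\begin{prop}\label{prop:local}
Let $\tau$ and $\eps_*$ be as in Proposition \ref{prop:twosided}. There is $c_0\in(0,1)$ such that, for all $g^1,g^2\in X_M$ with $\|g^i-M\|_1<\eps_*$,
\[
\E\|\varphi_{3\tau}g^1-\varphi_{3\tau}g^2\|_1\le(1-c_0)\|g^1-g^2\|_1 .
\]
\end{prop}

\begin{proof}
By density we may assume that $g^1\ne g^2$ are bounded. Constants will not depend on them. Let $\rho^i_t=\varphi_tg^i$. For a function $h(x,r)$ write
\[
[h]=\frac{h(x,\rho^1)-h(x,\rho^2)}{\|g^1-g^2\|_1},\qquad\text{and let}\qquad u=\frac{\rho^1-\rho^2}{\|g^1-g^2\|_1}.
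\]
Then $\int u_t=0$, and $\|u_t\|_1$ is nonincreasing with initial value $1$. We need a positive lower bound on the expected loss $\cL=1-\E\|u_{3\tau}\|_1$. We may assume $\cL\le1/16$.

\emph{The equation for $u$.} Let $K=[M/2,3M/2]$ and $\phi_0=\min_K\Phi'>0$. Define the stopping time
\[
\vartheta=\inf\big\{t\ge2\tau:\max_i\|\rho^i_t-M\|_\infty>M/2\big\}\wedge3\tau .
\]
Proposition \ref{prop:twosided} and \eqref{eq:qK} give
\begin{equation}\label{eq:good}
\PP(\vartheta=3\tau)\ge\frac34,\qquad\E\int_{2\tau}^\vartheta\|\nabla\rho^i_t\|_2^2\dd t\le C .
\end{equation}
If $\vartheta>2\tau$, both solutions take values in $K$ on $[2\tau,\vartheta]$, by continuity in $L^1$. All differential identities below are on this interval.

Let $\chi\in C_c^\infty((0,\infty))$ equal $1$ near $K$. Choose $S$ that vanishes near $K$, with $|\chi'|\le S''\in C_c^\infty((0,\infty))$. By \eqref{eq:kin} and \eqref{eq:xind} with $r_0=M$, the process $q^i(S'')$ is constant on $[2\tau,\vartheta]$. So the kinetic measure drops out of \eqref{eq:kin} for test functions $f(x)\chi(r)$, and $\rho^i$ solves the It\^o form of \eqref{eq:spde} weakly on this interval. Put
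\[
A(x,r)=\int_M^ra(x,s)\dd s,\qquad b=\nu+\nabla_xA-\tfrac12\sigma\sigma'F_2 .
\]
Subtracting the two equations gives, in $H^{-1}(\T^d)$,
\begin{equation}\label{eq:u}
\mathrm du=\big(\Delta[A]-\nabla\cdot[b]\big)\dd t-\sum_\alpha\partial_\alpha\big([\sigma]e_\alpha\big)\dd W^\alpha .
\end{equation}
Each of $a,\nabla_xA,b,\sigma,\sigma'$ is Lipschitz in $r\in K$, uniformly in $x$. Their brackets are therefore bounded by $C|u|$.

\emph{An $L^2$-bound.} Let $Y=\|(-\Delta)^{-1/2}u\|_2^2$. By Plancherel's theorem, $\sum_j\|(-\Delta)^{-1/2}\partial_jf\|_2^2\le\|f\|_2^2$. So It\^o's formula gives, with a local martingale $N$,
\[
\mathrm dY\le\Big(\int\big(-2u[A]+F_1[\sigma]^2\big)+CY^{1/2}\|u\|_2\Big)\mathrm dt+\mathrm dN .
\]
The Cauchy--Schwarz inequality gives $(\sigma(r)-\sigma(r'))^2\le(r-r')\int_{r'}^r(\sigma')^2$. Hence $-2u[A]+F_1[\sigma]^2\le-2u[\Phi]\le-2\phi_0u^2$, and
\[
\mathrm dY\le(-\phi_0\|u\|_2^2+CY)\dd t+\mathrm dN .
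\]
Split the Fourier series of $u$ at frequency $k>0$ and use $\|u\|_1\le1$. This gives $Y\le C(k^d+k^{-2}\|u\|_2^2)$, and optimizing in $k$ gives $Y\le C\|u\|_2^{2d/(d+2)}$. The weight $\zeta(t)=(t-2\tau)^{(d+2)/2}$ satisfies $\zeta+\zeta'\le C\zeta^{d/(d+2)}$. By Young's inequality,
\[
\mathrm d(\zeta Y)\le\big(-\tfrac12\phi_0\zeta\|u\|_2^2+C\big)\dd t+\zeta\dd N .
\]
Since $\zeta(2\tau)=0$, localization yields
\begin{equation}\label{eq:uL2}
\E\Big[\one_{\{\vartheta=3\tau\}}\int_{5\tau/2}^{3\tau}\|u_t\|_2^2\dd t\Big]\le C .
\end{equation}

\emph{Both signs occupy a definite volume.} Since $\cL\le1/16$, we have $\PP(\|u_{3\tau}\|_1<1/2)\le1/8$. By \eqref{eq:good}, \eqref{eq:uL2} and Chebyshev's inequality, there is a constant $C_2$ such that
\[
\mathcal B=\big\{(\omega,t)\in\Omega\times[\tfrac52\tau,3\tau]:\ \vartheta=3\tau,\ \|u_t\|_1\ge\tfrac12,\ \|u_t\|_2\le C_2\big\}
\]
has $\PP\otimes\mathrm dt$-measure at least $\tau/8$. On $\mathcal B$ we have $\int u_+=\int u_-\ge1/4$. The Cauchy--Schwarz inequality then gives
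\begin{equation}\label{eq:signs}
|\{u\le0\}|\ge(4C_2)^{-2},\qquad|\{u\ge1/8\}|\ge(8C_2)^{-2}\qquad\text{on }\mathcal B .
\end{equation}

\emph{A small loss bounds the gradient at many levels.} Fix $0\le\eta\in C_c^\infty((1,2))$ with $\int_\R\eta^2=1$. For $\ell\in(0,1]$ let $J_\ell$ and $V_\ell$ vanish on $(-\infty,0]$ and satisfy
\[
J_\ell''(z)=\ell^{-1}\eta^2(z/\ell),\qquad V_\ell'(z)=\ell^{-1}\eta(z/\ell).
\]
Then $0\le z_+-J_\ell(z)\le2\ell$, $z^2J_\ell''(z)\le C\ell$, and $J_\ell''=\ell(V_\ell')^2$. By \eqref{eq:good}, $u$ is square integrable with values in $H^1$ on $[2\tau,\vartheta]$. As $J_\ell''$ is bounded, It\^o's formula for variational solutions \cite{Kry13} applies to \eqref{eq:u}. Up to a martingale,
\[
\mathrm d\int J_\ell(u)=\int J_\ell''(u)\Big(-\nabla u\cdot(\nabla[A]-[b])+\frac12\sum_\alpha\big|\partial_\alpha([\sigma]e_\alpha)\big|^2\Big)\dd t .
\]
We expand the terms as
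\begin{gather*}
\nabla[A]=a(x,\rho^1)\nabla u+[a]\nabla\rho^2+[\nabla_xA],\qquad\nabla[\sigma]=\sigma'(\rho^1)\nabla u+[\sigma']\nabla\rho^2,\\
\sum_\alpha\big|\partial_\alpha([\sigma]e_\alpha)\big|^2=F_1|\nabla[\sigma]|^2+2[\sigma]F_2\cdot\nabla[\sigma]+F_3[\sigma]^2 .
\end{gather*}
The terms quadratic in $\nabla u$ add up to $-\Phi'(\rho^1)|\nabla u|^2$. By Young's inequality, the factor multiplying $J_\ell''(u)$ is at most
\[
-\tfrac12\phi_0|\nabla u|^2+Cu^2(1+|\nabla\rho^2|^2).
\]
Also $\int J_\ell(u_{2\tau})-\int J_\ell(u_\vartheta)\le\frac12(1-\|u_{3\tau}\|_1)+2\ell$. Take expectations, use \eqref{eq:good}, and divide by $\ell$:
\begin{equation}\label{eq:levels}
\E\int_{2\tau}^\vartheta\|\nabla V_\ell(u_t)\|_2^2\dd t\le C\Big(1+\frac{\cL}\ell\Big).
\end{equation}

\emph{Conclusion.} Let $\ell=2^{-n}$ with $n\ge4$ and $\ell\ge\cL$. The function $V_\ell(u)$ vanishes on $\{u\le0\}$ and equals $\int_\R\eta>0$ on $\{u\ge1/8\}$. By \eqref{eq:signs} and the Poincar\'e inequality in $L^1$, we have $\|\nabla V_\ell(u)\|_1\ge c$ on $\mathcal B$. This gradient vanishes outside $\{\ell<u<2\ell\}$. Let $\mathfrak m$ be the measure $\PP\otimes\mathrm dt\otimes\mathrm dx$ on $\Omega\times[2\tau,3\tau]\times\T^d$. The Cauchy--Schwarz inequality and \eqref{eq:levels} give
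\[
\frac{c\tau}8\le\E\int_{2\tau}^\vartheta\|\nabla V_\ell(u_t)\|_1\dd t\le C\,\mathfrak m\big(2^{-n}<u<2^{1-n}\big)^{1/2}.
\]
The sets on the right are disjoint for different $n$, and $\mathfrak m$ has mass $\tau$. So the number of $n\ge4$ with $2^{-n}\ge\cL$ is at most a constant $n_*\in\N$. Therefore $\cL>2^{-n_*-4}$.
\end{proof}

\subsection{Application to SPDEs with conservative noise}

\begin{theorem}\label{thm:main}
Let Assumptions \ref{ass:noise}, \ref{ass:coeff}, \ref{ass:wp} and \ref{ass:growth} hold. In particular, the hypotheses of Theorem \ref{thm:FG} suffice. For every $M>0$ there are $C,\gamma>0$ such that
\[
\E\|\varphi_tg-\varphi_th\|_1\le Ce^{-\gamma t}\|g-h\|_1\qquad\text{for all }g,h\in X_M,\ t\ge0 .
\]
There is a unique invariant probability measure $\pi_M$ on $X_M$, and
\[
\mathcal W_1(P_t^*\pi,\pi_M)\le Ce^{-\gamma t}\mathcal W_1(\pi,\pi_M)\le2MCe^{-\gamma t}
\]
for every probability measure $\pi$ on $X_M$. Moreover, $\pi_M$ is the law of an $\cF_0$-measurable $\rho^*$ with $\varphi_t\rho^*=\rho^*\circ\theta_t$ almost surely for each $t\ge0$. For each $g\in X_M$, almost surely,
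\[
\limsup_{t\to\infty}\frac1t\log\|\varphi_tg-\varphi_t\rho^*\|_1\le-\gamma .
\]
\end{theorem}

\begin{proof}
The hypotheses of Theorem \ref{thm:FG} suffice by Lemma \ref{lem:auto}. By Theorem \ref{thm:rds}, we may apply Proposition \ref{prop:abstract} on $Y=X_M$, which has diameter $2M$. Take
\[
K=\{g\in X_M:\|g\|_2\le K_0\},\qquad U=\{g\in X_M:\|g-M\|_1<\eps_*\}.
\]
By density and Fatou's lemma, Proposition \ref{prop:smooth} gives $\E\|\varphi_1g\|_2^2\le C$ for all $g\in X_M$. So (a) holds with $t=1$ and probability $1/2$ when $K_0$ is large. Proposition \ref{prop:reach} gives (b), and we may take $T\ge1$ and $p\le1/2$. Proposition \ref{prop:local} gives (c), because $3\tau\le T$ and distances do not increase.
\end{proof}

\appendix

\section{The level set energy inequality}\label{app:energy}

\begin{proof}[Proof of Lemma \ref{lem:energy}]
Choose $\zeta_n\in C_c^\infty(O_\kappa;[0,1])$, of total variation at most $4$, increasing to $\one_{O_\kappa}$. Let $(S^n)''=\zeta_n$ with $S^n(M)=(S^n)'(M)=0$. Then $(S^n)'$ is admissible and $0\le S^n\uparrow S_\kappa$. Put
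\[
\sigma_*(r)=\one_{\{|r-M|>\kappa\}}\sup_{[0,r\vee M]}|\sigma| .
\]
By Assumption \ref{ass:coeff} and Definition \ref{def:sol}, $\sigma_*(\rho)\in L^2(\Omega\times[0,T]\times\T^d)$. By Assumption \ref{ass:growth}, $\sigma_*^2\le C(1+\Theta^2)$ with $C$ independent of $\kappa$. Integrating $\zeta_n\sigma\sigma'=\frac12\zeta_n(\sigma^2)'$ by parts, we find
\begin{equation}\label{eq:dom}
\zeta_n(r)\sigma^2(r)+\Big|\int_M^r\zeta_n\sigma\sigma'\Big|\le4\sigma_*^2(r),\qquad\Big|\int_M^r\zeta_n\sigma\Big|\le v_\kappa(r)\sigma_*(r).
\end{equation}
Lemma \ref{lem:ito} and \eqref{eq:xind} with $r_0=M$ give
\begin{equation}\label{eq:Sn}
\int S^n(\rho_t)+q_t(\zeta_n)=\int S^n(g)+\int_0^tb^n_s\dd s+N^n_t .
\end{equation}
Here $|b^n|\le C\|\sigma_*(\rho)\|_2^2$. By \eqref{eq:dom} and \eqref{eq:Sv}, the martingale $N^n$ satisfies
\begin{equation}\label{eq:QV}
\frac{\mathrm d\langle N^n\rangle}{\mathrm dt}\le\|F_3\|_\infty\Big(\int v_\kappa(\rho)\sigma_*(\rho)\Big)^2\le C\cE_\kappa\|\sigma_*(\rho)\|_2^2 .
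\end{equation}
The left side of \eqref{eq:Sn} is nonnegative. It is bounded by the submartingale
\[
\int S_\kappa(g)+C\int_0^t\|\sigma_*(\rho_s)\|_2^2\dd s+N^n_t,
\]
whose expectation does not depend on $n$. Doob's inequality and monotone convergence give $\sup_{t\le T}\cE_\kappa(t)+q_T(\one_{O_\kappa})<\infty$ almost surely.

The right side of \eqref{eq:QV} is therefore almost surely integrable in time. The three expressions estimated in \eqref{eq:dom} converge pointwise. By dominated convergence, the last two terms of \eqref{eq:Sn} converge uniformly on $[0,T]$ in probability. Hence
\[
\cE_\kappa(t)+q_t(\one_{O_\kappa})=\cE_\kappa(0)+\int_0^tb_s\dd s+N_t,
\]
where $b$ and $\langle N\rangle$ obey the same bounds. Since $q$ charges no single time, $\cE_\kappa$ is continuous.

Finally, $\mathrm dq(\one_{O_\kappa})\ge\int\one_{O_\kappa}(\rho)\Phi'(\rho)|\nabla\rho|^2\dd t$. So, for almost every $t$, the gradients of $G_\kappa(\rho_t\wedge n)$ are bounded in $L^2$. These functions are uniformly bounded on $\{\rho_t\le2M\}$, which has measure at least $1/2$. By the Poincar\'e inequality they are bounded in $H^1$. Thus $G_\kappa(\rho_t)\in H^1$ and $\mathrm dq(\one_{O_\kappa})\ge D_\kappa\dd t$.
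\end{proof}

\section{Sharpness of the growth exponent}\label{app:sharp}

For $\Phi(r)=r^m$ we have $\Theta(r)^2=c\,r^{1+m}$. We show that the lower bound on $\mu$ in Assumption \ref{ass:growth} cannot be relaxed when $d\ge3$, even without noise. The obstruction is the classical one, that point masses do not spread under very fast diffusion \cite{BF83}.

\begin{prop}
Let $d\ge3$ and $0<m\le1-2/d$. Consider the classical solutions of $\partial_t\rho=\Delta\rho^m$ with smooth, strictly positive data $g\in X_M$. For every $t>0$ we have $\sup_g\|\rho_t-M\|_1=2M$. Since the constant $M$ is a solution, \eqref{eq:intro-exp} fails.
\end{prop}

\begin{proof}
Let $\chi\in C_c^\infty(B_2;[0,1])$ equal $1$ on $B_1$. For $n\ge2$ put
\[
f_n(x)=\frac1n\sum_{i=n+1}^{2n}\chi(2^ix),
\]
viewed as a function on $\T^d$. The Laplacians of the summands live on disjoint annuli, so $\|\Delta f_n\|_{d/2}=Cn^{2/d-1}$. Since $1/(1-m)\le d/2$, H\"older's inequality gives
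\[
\Big|\frac{\mathrm d}{\mathrm dt}\int\rho f_n\Big|=\Big|\int\rho^m\Delta f_n\Big|\le CM^mn^{2/d-1}.
\]
As $f_n=1$ near the origin, we can choose $g_n$ with $\int g_nf_n\to M$. We also have $0\le f_n\le1$ and $\int f_n\to0$. The corresponding solutions satisfy $\frac12\|\rho_t-M\|_1\ge\int(\rho_t-M)f_n\to M$.
\end{proof}

\end{document}
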